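\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
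\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\uA}{\underline{A}}
\newcommand{\sA}{{}^\sigma\!A}

\title[An abelian surface which does not descend]{On the descent of abelian surfaces with everywhere good reduction: a counterexample and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Demb\'el\'e concerns modular abelian surfaces of $\GL_2$-type with everywhere good reduction over real quadratic fields of narrow class number one and discriminant $D\le 2000$. Outside five values of $D$, it asserts that such a surface comes from a fourfold of $\GL_2$-type over $\Q$, or descends to $\Q$ up to isogeny. We show that this is false for $D=433$, which is not among the five. The counterexample has real multiplication by $\Z[\sqrt3]$, and its Weil restriction has multiplication by the quaternion algebra of discriminant $6$. Its construction needs no machine computation. We also give a short deduction of a corrected theorem from Demb\'el\'e's table of newforms.
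\end{abstract}

\maketitle

\section{\bf Introduction}

Our starting point is the following theorem of Fontaine~\cite{fon85}, obtained independently by Abrashkin.

\begin{thm}\label{thm:fontaine}
Every nonzero abelian variety over $\Q$ has a prime of bad reduction.
\end{thm}

Over a real quadratic field, everywhere good reduction does occur. The classical examples, studied by Shimura and Casselman, are factors of varieties over $\Q$ whose bad reduction disappears after base change. This suggests a question.

\begin{quest}\label{quest}
Let $A$ be an abelian surface with everywhere good reduction over a real quadratic field $F$. In what sense does $A$ come from $\Q$?
\end{quest}

Write $\Gal(F/\Q)=\langle\sigma\rangle$. Homomorphisms and isogenies are always taken over the ground field. Demb\'el\'e and Kumar~\cite{dk16} found many such surfaces with real multiplication, as Jacobians of curves of genus $2$. Mascot, Sijsling and Voight~\cite{msv} described one over $\Q(\sqrt{61})$ which has no principal polarisation. The main theorem of~\cite{dem19}, Theorem~5.1 there, offers an answer to Question~\ref{quest} under the following hypotheses:
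\begin{itemize}
\item[$(*)$] $F$ has narrow class number one and discriminant $D\le2000$, with $D\notin\{353,421,1321,1597,1997\}$, and $A/F$ is a modular abelian surface of $\GL_2$-type with everywhere good reduction.
\end{itemize}
It asserts that one of two statements then holds:
\begin{enumerate}[(i)]
\item $A\times\sA\sim B\times_\Q F$ for some abelian fourfold $B/\Q$ of $\GL_2$-type;
\item $A\sim B\times_\Q F$ for some abelian surface $B/\Q$ with $\End_\Q(B)=\Z$.
\end{enumerate}
This work began as an attempt to simplify the proof. No proof of the full statement can be given, because the statement is false (Theorem~\ref{thm:433}).

\begin{theorem}
Over $F=\Q(\sqrt{433})$ there is an abelian surface $A$ which satisfies $(*)$, but neither \textup{(i)} nor \textup{(ii)}. It has $\End_F(A)=\Z[\sqrt3]$, and $\End_\Q(\Res_{F/\Q}A)\otimes\Q$ is the quaternion division algebra $(3,-1)_\Q$.
\end{theorem}

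The step that fails in~\cite{dem19} is the descent of the isogeny class, which is quoted from~\cite[Theorem~5.4]{cd17}. That descent has an obstruction in the Brauer group of $\Q$. Allowing for the obstruction repairs the statement (Theorem~\ref{thm:egr}).

\begin{theorem}
Under $(*)$, either \textup{(i)} holds, or \textup{(ii)} holds, or
\begin{enumerate}
\item[\textup{(iii)}] $\End_\Q(\Res_{F/\Q}A)\otimes\Q$ is a quaternion division algebra over $\Q$.
\end{enumerate}
\end{theorem}

The proof replaces automorphic base change, the Eichler--Shimura construction and the appeal to~\cite{cd17} by the inspection of one algebra of dimension $4$, together with Theorem~\ref{thm:fontaine} and Faltings' isogeny theorem. It still relies on the machine computation of newforms in~\cite{dem19}, which we have neither repeated nor simplified. The counterexample does not use that computation. We do not determine whether (iii) occurs for other $D\le 2000$.

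The use of the endomorphism algebra of a Weil restriction goes back to Ribet~\cite{rib92}. The closest precedent for our example is in Boxer--Calegari--Gee--Pilloni~\cite[\S10]{bcgp}. They observed that fourfolds with quaternionic multiplication, including certain Weil restrictions, force a correction to the paramodular conjecture. What we add is that this phenomenon occurs under $(*)$.

The paper is arranged as follows. Section~\ref{sec:forms} collects identities between Hilbert modular forms over $\Q(\sqrt3)$, and Section~\ref{sec:moduli} interprets them on the integral moduli stack. In Section~\ref{sec:egr} we isolate the obstruction and prove the corrected theorem. Section~\ref{sec:433} contains the counterexample.

\section{\bf Hilbert modular forms over $\Q(\sqrt3)$}\label{sec:forms}

The structure of the ring of forms considered here is due to Gundlach~\cite{gun65}, and we claim no novelty for Proposition~\ref{prop:ring}. We include proofs because the exact constants matter. The estimate along the diagonal follows a method of Aoki~\cite{aok00}, and the Jacobian determinant is used as in~\cite{ai05}. For general background, see~\cite{vdg88}.

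Let $K=\Q(\sqrt3)$, $\Gal(K/\Q)=\langle\tau\rangle$ and $\CO=\Z[\sqrt3]$. Put $\varepsilon=2+\sqrt3$, $\varpi=1+\sqrt3$ and $\gd=(2\sqrt3)$. All units of $\CO$ have norm $1$, and the narrow class number is $2$. The ring $\CO$ is Euclidean, so elementary matrices generate $\SL_2(\CO)$. Let $\Gamma$ be the group generated by $\SL_2(\CO)$ and $\mathrm{diag}(\varepsilon,1)$. It consists of the matrices in $\GL_2(\CO)$ with totally positive determinant.

Let $\gH$ be the upper half plane, and $M_k$ the space of holomorphic functions on $\gH^2$ with $f(\gamma z)=\N(cz+d)^kf(z)$ for all $\gamma\in\Gamma$ with bottom row $(c,d)$. Put $z^*=(z_2,z_1)$, and call $f$ \emph{symmetric} if $f(z^*)=f(z)$. We write Fourier expansions in terms of
$$q=e^{\pi i(z_1+z_2)},\qquad \zeta=e^{\pi i(z_1-z_2)/\sqrt3},\qquad y=\zeta+\zeta^{-1}.$$
The index $(a+b\sqrt3)/(2\sqrt3)\in\gd^{-1}$ gives the monomial $q^b\zeta^a$. It is totally positive exactly when $|a|<b\sqrt3$.

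\begin{lem}\label{lem:bound}
Let $f=f_n(\zeta)q^n+O(q^{n+1})\in M_k$, with $f_n\ne0$. Then $f_n$ involves only powers $\zeta^a$ with $|a|\le n$, and it vanishes to order at least $6n-k$ at $\zeta=1$. In particular, $n\le k/4$.
\end{lem}

\begin{proof}
Since $f(\varepsilon z)=f(z)$, the coefficients are invariant under $(a,b)\mapsto(2a\pm3b,2b\pm a)$. So a nonzero coefficient of $q^n\zeta^a$ requires $2n-|a|\ge n$.

Let $r$ be the order of vanishing of $f$ along $z_1=z_2$. The restriction of $f/(z_1-z_2)^r$ to the diagonal is a nonzero form of weight $2k+2r$ for $\SL_2(\Z)$, and it is $O(q^n)$. Hence $12n\le 2k+2r$. Finally, the order of $f_n$ at $\zeta=1$ is at least $r$ and at most $2n$.
\end{proof}

For $k=2,3,4$, put
$$g_k=\sum_{|a|<b\sqrt3}\ \sum_{(\alpha)\mid(a+b\sqrt3)}\mathrm{sgn}(\N\alpha)^k\,|\N\alpha|^{k-1}\,q^b\zeta^a.$$
The Eisenstein series of these weights are the symmetric forms
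$$G_2=1+24g_2,\qquad G_3=1+36g_3,\qquad G_4=1+\tfrac{240}{23}g_4.$$
The constants are forced by the restrictions to the diagonal, which are the classical series $E_4$, $E_6$ and $E_8$. For $b=1$ and $|a|=0,1$, the ideal $(a+b\sqrt3)$ is $(\sqrt3)$, $(\varpi)$. For $b=2$ and $|a|=0,1,2,3$, it is $(\varpi^2\sqrt3)$, a prime of norm $11$, $(\varpi^3)$, $(\sqrt3)$. Thus
\begin{align*}
g_2&=(3y+4)q+(4y^3+15y^2-2)q^2+O(q^3),\\
g_3&=-(3y+8)q-(8y^3+51y^2+96y+2)q^2+O(q^3),\\
g_4&=(9y+28)q+(28y^3+585y^2+1248y+874)q^2+O(q^3).
\end{align*}
Define symmetric forms $S\in M_4$ and $H,R\in M_6$ by
\begin{align}
S&=\frac{23(G_2^2-G_4)}{1152}=\frac{23g_2-5g_4+276g_2^2}{24},\label{eq:S}\\
H&=\frac{G_2^3-G_3^2}{432}=\frac{g_2-g_3}{6}+4g_2^2+32g_2^3-3g_3^2,\label{eq:H}\\
R&=\frac{H-G_2S}{4}.\label{eq:R}
\end{align}
With $\partial=q\,\partial/\partial q$ and $\partial'=\zeta\,\partial/\partial\zeta$, let
$$J=-\frac1{1728}\det\begin{pmatrix}2G_2&3G_3&4S\\ \partial G_2&\partial G_3&\partial S\\ \partial'G_2&\partial'G_3&\partial'S\end{pmatrix}
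=\frac{G_2^6}{4G_3}\,(\partial u\,\partial'v-\partial'u\,\partial v),$$
where $u=H/G_2^3$ and $v=S/G_2^2$. The first expression shows that $J$ is holomorphic. The second shows that $J\in M_{11}$ and $J(z^*)=-J(z)$. Substitution gives
\begin{align*}
S&=(y-2)\,q\,\bigl(1-(2y^2+8y)q+O(q^2)\bigr),\\
H&=(y+2)\,q\,\bigl(1+(2y^2+16y-64)q+O(q^2)\bigr),\\
R&=q\,\bigl(1+(y^3-12y^2+16)q+O(q^2)\bigr),\\
R^2-4S^3&=q^2\bigl(1-(2y^3+48y-64)q+O(q^2)\bigr),\\
u&=(y+2)\,q\,\bigl(1+(2y^2-200y-352)q+O(q^2)\bigr),\\
v&=(y-2)\,q\,\bigl(1-(2y^2+152y+192)q+O(q^2)\bigr),\\
J&=(\zeta-\zeta^{-1})\,q^2\bigl(1-(y^3+20y)q+O(q^2)\bigr).
\end{align*}
On the diagonal, $(G_2,S,R)$ restricts to $(E_4,0,\Delta)$, where $\Delta$ is the discriminant form.

\begin{prop}\label{prop:ring}
The following statements hold.
\begin{enumerate}[(a)]
\item $M_1=0$, $M_2=\C G_2$ and $M_3=\C G_3$.
\item The ring of symmetric forms of even weight is the polynomial ring $\C[G_2,S,R]$.
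\item $J^2=SH(R^2-4S^3)$.
\item There is a symmetric form $T$ of weight $6$ for $\SL_2(\CO)$, with rational coefficients, such that $T^2=R^2-4S^3$ and $T(\varepsilon z)=-T(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem:bound}, a form of weight at most $3$ is determined by its constant term. In weight $1$ that term vanishes, because $\SL_2(\Z)$ has no nonzero form of weight $2$.

(b) Let $f$ be symmetric of even weight $k$, with leading term $f_nq^n$. By Lemma~\ref{lem:bound}, $f_n$ is a combination of the $(y-2)^i$ with $\max(0,3n-k/2)\le i\le n$. The terms $(y-2)^iq^n$ in this range are precisely the leading terms of the monomials $G_2^{k/2-3n+i}S^iR^{n-i}$ of weight $k$. So these monomials are linearly independent, and subtracting a combination of them from $f$ increases $n$. Once $n>k/4$, the remainder is zero.

(c) Both sides are $(y^2-4)q^4\bigl(1-(2y^3+40y)q\bigr)+O(q^6)$. They have weight $22$, and $6>22/4$.

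(d) By (b) and the Baily--Borel theorem, $(G_2:S:R)$ induces an isomorphism
\begin{equation}\label{eq:proj}
\langle\Gamma,*\rangle\backslash\gH^2\ \simeq\ \mathbf P(2,4,6)\setminus\{(1:0:0)\}.
\end{equation}
The polynomials $SH$ and $R^2-4S^3$ are coprime, so their common zeros in $\gH^2$ are isolated. By (c), the divisor of $R^2-4S^3$ is therefore even, and this function has a holomorphic square root $T$ on $\gH^2$. It transforms with weight $6$ under $\langle\Gamma,*\rangle$, up to a sign character.

Choose $T$ so that $T/q\to1$ as $\mathrm{Im}\,z_1=\mathrm{Im}\,z_2\to\infty$. Then the character is trivial on $*$ and on translations, hence on $\SL_2(\CO)$. The coefficients of $T=q+O(q^2)$ are rational because those of $T^2$ are. If $T(\varepsilon z)=T(z)$, then $R^2-4S^3$ would be a square in $\C[G_2,S,R]$, which it is not.
\end{proof}

\begin{lem}\label{lem:integral}
The forms $G_2,G_3,S,H,R,J$ have integer Fourier coefficients.
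\end{lem}

\begin{proof}
This is clear for $G_2$ and $G_3$. A norm $n=\N\alpha$ is $0$ or $1$ modulo $3$, so $n|n|\equiv|n|\equiv|n|^3 \pmod 6$. Hence $g_2\equiv g_3\equiv g_4\pmod 6$. By \eqref{eq:S} and \eqref{eq:H}, the forms $8S$ and $H$ are integral.

Forms with rational coefficients have bounded denominators. Let $\nu(f)$ be the least $2$-adic valuation of a coefficient of $f$. By Gauss' lemma, $\nu$ is a valuation. We have $(R-T)(R+T)=4S^3$. The substitution $z\mapsto\varepsilon z$ exchanges the two factors, and it only permutes Fourier coefficients. So both factors have valuation $1+\frac32\nu(S)$. Adding them, we get $\nu(R)\ge\frac32\nu(S)$.

If $\nu(S)<0$, then \eqref{eq:R} gives $\nu(R)=\nu(S)-2$, and so $\nu(S)\le-4$. This is impossible since $8S$ is integral. Thus $S$ and $R$ are integral. So is $J$, by Proposition~\ref{prop:ring}(c) and Gauss' lemma.
\end{proof}

\section{\bf Abelian surfaces with real multiplication by $\Z[\sqrt3]$}\label{sec:moduli}

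Let $\sM$ be the Deligne--Pappas stack of $\gd^{-1}$-polarised abelian surfaces with real multiplication by $\CO$. Its objects are \emph{triples} $\uA=(A,\iota,\lambda)$. Here $\iota:\CO\to\End(A)$ is an action, and $\lambda$ identifies $\gd^{-1}$ with the module of symmetric $\CO$-linear maps $A\to A^\vee$, respecting positivity and inducing $A\otimes_\CO\gd^{-1}\simeq A^\vee$. Let $\omega$ be the line bundle of invariant $2$-forms. We use the following standard facts; see \cite{rap78,dp94}, \cite[Chapter~I]{kat78} and~\cite{ag05}.

\begin{enumerate}
\item[(M1)] $\sM$ is a separated Deligne--Mumford stack, flat and of finite type over $\Z$. It is smooth over $\Z[1/6]$, and its fibres are geometrically integral. The coarse space $Y$ of $\sM_\Q$ has $Y(\C)=\SL_2(\CO)\backslash\gH^2$, the point $z$ corresponding to $A_z=\C^2/(\CO z+\CO)$.
\item[(M2)] (The $q$-expansion principle.) A form of weight $k$ for $\SL_2(\CO)$ with coefficients in $\Z$, resp.\ $\Q$, is a section of $\omega^k$ over $\sM$, resp.\ $\sM_\Q$. A section over a fibre is determined by its expansion. In characteristic $\ell$, the Hasse invariant has weight $\ell-1$ and expansion $1$, and it is nonzero exactly at the ordinary points.
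\item[(M3)] (Semistable reduction.) A triple over $\Qbar_\ell$ either extends to a triple over $\Zbar_\ell$, or is a specialisation of the Tate object at the unique cusp. In the second case, forms are evaluated by their Fourier series, and each $q^b\zeta^a$ with $|a|<b\sqrt3$ has positive valuation.
\end{enumerate}

If $\eta$ is a basis of $\omega$ at $\uA$ and $f$ has weight $k$, we write $f(\uA)=f(\uA,\eta)\eta^k$. Put $\uA^*=(A,\iota\circ\tau,\lambda\circ\tau)$.

\begin{lem}\label{lem:moduli}
The following statements hold on $\sM$.
\begin{enumerate}[(a)]
\item $S$ and $R$ have no common zero.
\item $J(\uA^*)=J(\uA)$.
\item Let $\uA$ be a triple over $\overline\F_\ell$. If $\ell\le3$ and $G_2(\uA)\ne0$, then $A$ is ordinary and $\Aut(\uA)=\{\pm1\}$. If $\ell\ge5$ and $(G_2J)(\uA)\neq0$, then again $\Aut(\uA)=\{\pm1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to consider points over $\overline\F_\ell$. One coefficient of $S$ equals $1$, so $S$ vanishes identically on no fibre. By (M1), its zero locus is flat over $\Z$. So any zero of $S$ over $\overline\F_\ell$ lifts to a zero over $\Zbar_\ell$.

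Identify $\Qbar_\ell$ with $\C$. The diagonal covers the whole locus $S=0$ in \eqref{eq:proj}. So the lift has the form $E\otimes\CO$ for an elliptic curve $E$, up to a rescaling of $\lambda$ by a unit, which does not affect forms for $\Gamma$. The curve $E$ has good reduction. The value of $R$ is its discriminant, which is a unit.

(b) Exchanging the coordinates of $\C^2$ gives an isomorphism $\uA_z^*\simeq\uA_{z^*}$, which multiplies the standard $2$-form by $-1$. As $J$ has odd weight and $J(z^*)=-J(z)$, the two signs cancel. The identity extends to $\sM$ by flatness.

(c) Suppose that $\alpha\ne\pm1$ is an automorphism. It has finite order, and $\alpha+\alpha^{-1}$ lies in $\CO$, being $\CO$-linear and Rosati-symmetric. So $K[\alpha]$ is a quadratic extension of $K$ generated by a root of unity. Thus $K[\alpha]=\Q(\zeta_{12})$ and $\alpha^{12}=1$.

Let $\ell\le3$. Since $G_2\equiv1\pmod{24}$, the reduction of $G_2$ is a power of the Hasse invariant. So $A$ is ordinary. The action on the \'etale $\ell$-adic Tate module gives a $K$-embedding of $\Q(\zeta_{12})$ into $K\otimes\Q_\ell=\Q_\ell(\sqrt3)$. This is impossible, because $\Q_\ell(\sqrt3)$ is totally ramified and $\Q_\ell(\zeta_{12})$ has residue degree $2$.

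Let $\ell\ge5$. The deformation space of $\uA$ is smooth over the Witt vectors, and $\alpha$ has order prime to $\ell$. So its fixed locus is smooth as well, and $(\uA,\alpha)$ lifts to characteristic zero. We obtain a point $z\in\gH^2$ with $G_2(z)J(z)\neq0$, fixed by some $\gamma\neq\pm1$ in $\SL_2(\CO)$. Now $\gamma$ acts on each factor $\gH$ as a nontrivial rotation. Hence the invariant function $S/G_2^2$ has zero differential at $z$. The first and third columns of the matrix defining $J$ are then proportional. So $J(z)=0$, a contradiction.
\end{proof}

\section{\bf The corrected classification}\label{sec:egr}

In this section, $F$ is any real quadratic field. We write $\End^0=\End\otimes\Q$. Following~\cite{dem19}, a surface $A/F$ is of \emph{$\GL_2$-type} if $K_A=\End^0_F(A)$ is a quadratic field. It is \emph{modular} if there is a Hilbert newform $f$ of weight $2$ over $F$, with coefficient field $K_A$, such that $L(A,s)=L(f,s)L(f',s)$ prime by prime. Here $f'$ is obtained by conjugating the coefficients of $f$. For a fourfold $B/\Q$ of $\GL_2$-type, we only use that $\End_\Q^0(B)$ contains a quartic field; the fourfolds we produce have $\End^0_\Q(B)$ equal to such a field.

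\begin{lem}\label{lem:algebra}
Let $A/F$ be a surface of $\GL_2$-type, and $\mu:\sA\to A$ an isogeny. Define $\phi\in\Aut(K_A)$ and $c\in K_A^\times$ by $\mu\circ{}^\sigma\! a=\phi(a)\circ\mu$ and $c=\mu\circ{}^\sigma\!\mu$. Let $W=\Res_{F/\Q}A$ and $\sE=\End_\Q^0(W)$. Then
$$\sE=K_A\oplus K_Aj,\qquad ja=\phi(a)j,\qquad j^2=c,$$
and one of the following occurs:
\begin{enumerate}[(a)]
\item $\sE$ is a quartic field, and \textup{(i)} holds;
\item $\sE\simeq \mathrm M_2(\Q)$, and \textup{(ii)} holds;
\item $\sE$ is a quaternion division algebra, and neither \textup{(i)} nor \textup{(ii)} holds;
\item $\sE\simeq K_A\times K_A$, and $A\sim B\times_\Q F$ for a surface $B/\Q$ with $\End^0_\Q(B)\simeq K_A$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $W\times_\Q F=A\times\sA\sim A^2$, and
\begin{equation}\label{eq:adj}
\Hom_\Q(B,W)=\Hom_F(B\times_\Q F,A)
\end{equation}
for every abelian variety $B/\Q$. Taking $B=W$ gives the description of $\sE$, with $j(P,P')=(\mu P',{}^\sigma\!\mu P)$. If $\phi=1$, then $\sE$ is a quartic field or $K_A\times K_A$. If $\phi\ne1$, then $c\in\Q$ because it commutes with $j$, and $\sE$ is a quaternion algebra.

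In case (a), take $B=W$. In cases (b) and (d), a nontrivial idempotent cuts out a proper factor $B$ of $W$, with $\End^0_\Q(B)=\Q$ or $K_A$ respectively. As $A$ is simple, $B\times_\Q F\sim A$.

In case (c), $W$ is simple. A variety $B$ as in (i) or (ii) has a nonzero map to $W$ by \eqref{eq:adj}, and this map is surjective. That rules out (ii) by dimension. In (i) it gives $B\sim W$, but $\sE$ contains no quartic field.
\end{proof}

The computational input, from \cite[Table~1]{dem19}, is the following.
\begin{itemize}
\item[(C)] Let $F$ be as in $(*)$, and let $f$ be a newform of weight $2$ and level $(1)$ over $F$ with quadratic coefficient field. Then the form ${}^\sigma\!f$ with eigenvalues $a_{\sigma(\gp)}(f)$ is $f$ or $f'$.
\end{itemize}

\begin{thm}\label{thm:egr}
Let $F$ and $A$ satisfy $(*)$. Then \textup{(i)}, \textup{(ii)} or \textup{(iii)} holds.
\end{thm}

\begin{proof}
The newform of $A$ has level $(1)$ by local-global compatibility~\cite{tay89}. So its central character is trivial and $K_A$ is real. By (C), the surfaces $A$ and $\sA$ have the same Euler factors. They are therefore isogenous~\cite{fal83}, and it remains to exclude case (d) of Lemma~\ref{lem:algebra}.

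By genus theory, only one prime $p$ ramifies in $F$. The surface $B$ in (d) has good reduction away from $p$. Consider its two-dimensional representation at a prime of $K_A$ not above $p$. Inertia at $p$ acts through a group of order at most $2$, with determinant $1$ because $K_A$ is real. So it acts by $\pm1$. Then $B$, or its quadratic twist by $F$, has everywhere good reduction. This contradicts Theorem~\ref{thm:fontaine}.
\end{proof}

\section{\bf The abelian surface for the discriminant $D=433$}\label{sec:433}

Now let $F=\Q(\sqrt{433})$ and $G_F=\Gal(\Qbar/F)$. The field $F$ has narrow class number one, and $2$ splits in it.

\subsection{The field of $\varpi$-torsion}
We begin with the lemma that will give modularity. Note that $\CO/(\varpi)=\F_2$.

\begin{lem}\label{lem:torsion}
Let $\uA$ be a triple over $F$ at which $G_2\neq0$ and $G_3^2=433\,G_2^3$. Then the $G_F$-module $A[\varpi]$ is irreducible.
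\end{lem}

\begin{proof}
For $\mathrm{Im}\,z_1>0>\mathrm{Im}\,z_2$, put
$$\theta(z)=\sum_{\xi\in\Z[\zeta_{12}]}\exp\Bigl(2\pi i\,\Tr\frac{\xi\bar\xi z}{2\sqrt3}\Bigr).$$
This series is invariant under translation by $\CO$. It is invariant under $z\mapsto\varepsilon z$, because $\varepsilon=(1+\zeta_{12})(1+\bar\zeta_{12})$. The lattice is self-dual, since $\Q(\zeta_{12})/K$ is unramified at finite primes. So Poisson summation gives
$$\theta(-1/z)=(z_1/i)(-z_2/i)\,\theta(z)=z_1z_2\,\theta(z).$$
Hence $\theta$ has weight $1$ for $\Gamma$. It follows that
$$\Theta(z)=\theta(\varpi z)=1+12yq+O(q^2)$$
is a form of weight $1$ on $\gH^2$ for the subgroup $\Gamma_0(\varpi)$, which has index $3$ in $\Gamma$. The elementary symmetric functions of its three translates lie in $M_1$, $M_2$ and $M_3$. By Proposition~\ref{prop:ring}(a), $\Theta^3$ is a combination of $G_2\Theta$ and $G_3$. Comparing the first two terms, we find
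$$4\Theta^3-3G_2\Theta-G_3=0.$$

The function $t=G_2\Theta/G_3$ lives on the coarse moduli space of triples with a subgroup of order $2$ in $A[\varpi]$. It is defined over $\Q$, by the $q$-expansion principle at this level. A $G_F$-stable subgroup of order $2$ would therefore give a root $t\in F$ of
$$1732\,t^3-3t-1=0.$$
This cubic has no root modulo $7$. So it is irreducible over $\Q$, and has no root in $F$.
\end{proof}

\subsection{The search method}
Instead of searching for a curve, we search for small solutions of the equations
$$G_3^2=G_2^3-432H,\quad H=G_2S+4R,\quad T^2=R^2-4S^3,\quad J^2=SHT^2.$$
The equality $433=1+432$ suggests $G_2=1$ and $H=-1$. Taking $S=-1$ then gives
\begin{equation}\label{eq:point}
(G_2,\,G_3,\,S,\,H,\,R,\,T,\,J)=(1,\,\sqrt{433},\,-1,\,-1,\,0,\,2,\,2).
\end{equation}

\begin{lem}\label{lem:point}
There are a triple $\uA$ over $\Qbar$ and a basis $\eta$ of $\omega$ at which the forms take the values \eqref{eq:point}. Moreover:
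\begin{enumerate}[(a)]
\item The moduli point $x$ of $\uA$ lies in $Y(F)$, and $\sigma(x)$ is the moduli point of $\uA^*$.
\item At every prime of $\Qbar$, the triple $\uA$ has good reduction and $\eta$ generates $\omega$.
\item The automorphism group of $\uA$, and of each of its reductions, is $\{\pm1\}$. The reductions above $2$ and $3$ are ordinary.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:proj}, the points of $Y(\C)$ above $(1:-1:0)$ form one orbit under the group of order $4$ generated by $z\mapsto\varepsilon z$ and $z\mapsto z^*$. At these points,
$$T/G_2^3=\pm2,\qquad G_3J/G_2^7=\pm2\sqrt{433}.$$
The first involution changes only the first sign, and the second changes only the second. So there are exactly four points, distinguished by the signs. All the forms involved are defined over $\Q$. Hence the four points are defined over $F$, and $\sigma$ acts on them as $*$. Let $x$ be the point with both signs positive, and choose $\eta$ so that $J/G_2^5$ takes the value $2$. Since $J^2/G_2^{11}=4$ at $x$, this gives \eqref{eq:point}.

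(b) At a specialisation of the Tate object, $H/G_2^3$ has positive valuation. Here it equals $-1$, so $\uA$ has good reduction by (M3). Write $\eta=\beta\eta_0$, where $\eta_0$ is a local generator of $\omega$. Then $R(\uA,\eta_0)=0$ and $S(\uA,\eta_0)=-\beta^4$. By Lemma~\ref{lem:moduli}(a), $\beta$ is a unit.

(c) Since $G_2=1$ and $J=2$, Lemma~\ref{lem:moduli}(c) applies to every reduction. Automorphisms of $\uA$ inject into those of a reduction.
\end{proof}

\begin{lem}\label{lem:model}
The triple $\uA$ has a model over $F$ with everywhere good reduction. This model is unique up to isomorphism.
\end{lem}

\begin{proof}
Since $x\in Y(F)$, the semilinear automorphisms of $\uA$ above elements of $G_F$ form a central extension of profinite groups
$$1\to\{\pm1\}\to\widetilde G\to G_F\to1.$$
By Weil descent, models over $F$ correspond to continuous splittings. We first split the extension at each place.

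Let $I\subset G_\gp$ be the inertia and decomposition groups at a finite place, with preimages $\widetilde I\subset\widetilde G_\gp$. The group $\widetilde I$ acts on the reduction of $\uA$ by automorphisms, hence through $\{\pm1\}$. The kernel $I^0$ of this action is normal in $\widetilde G_\gp$ and maps isomorphically onto $I$. The quotient $\widetilde G_\gp/I^0$ is an extension of $\widehat\Z$ by $\{\pm1\}$, so it splits. We obtain a splitting $s_\gp$ over $G_\gp$ with $s_\gp(I)=I^0$.

At a real place, a lift $\gamma$ of complex conjugation acts $K$-linearly on $H_1(A(\C),\Q)\simeq K^2$. It reverses the orientation of both factors of $H_1(A(\C),\R)=\C^2$, so its determinant over $K$ is totally negative. But $\gamma^2=-1$ would force determinant $1$. So $\gamma^2=1$.

The class of $\widetilde G$ in $H^2(F,\{\pm1\})=\mathrm{Br}(F)[2]$ is thus locally trivial, hence trivial. Choose a splitting $s$. On $G_\gp$ it differs from $s_\gp$ by a quadratic character $\chi_\gp$, which is unramified wherever the model given by $s$ has good reduction. By local class field theory, the $\chi_\gp$ define a quadratic character of $\prod_\gp\CO_{F,\gp}^\times$. As $F$ has narrow class number one, its totally positive units are squares, and this character extends to a quadratic id\`ele class character $\chi$.

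The splitting $\chi s$ maps each inertia group $I$ to $I^0$, which acts trivially on the torsion of order prime to $\gp$. By the N\'eron--Ogg--Shafarevich criterion, the corresponding model has everywhere good reduction. Two such models differ by a quadratic character unramified at all finite places, and such a character is trivial.
\end{proof}

\subsection{The surface}
We need the following special case of the main theorem of Allen~\cite{all14}.

\begin{thm}[Allen]\label{thm:allen}
Let $\rho:G_F\to\GL_2(\Qbar_2)$ be continuous and unramified at almost all primes, with cyclotomic determinant. Suppose that $\rho$ has an unramified quotient of dimension one at each prime above $2$. Suppose that $\bar\rho$ has image $\GL_2(\F_2)$, and that some prime above $2$ does not split in the quadratic extension of $F$ cut out by $\bar\rho$. Then $\rho$ is attached to a Hilbert newform of weight $2$.
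\end{thm}

\begin{thm}\label{thm:433}
Let $A$ be the abelian surface over $F=\Q(\sqrt{433})$ given by Lemma~\ref{lem:model}. It has everywhere good reduction, and the following properties.
\begin{enumerate}[(a)]
\item At a prime above $2$, the trace of Frobenius over $K$ is $\pm\sqrt3$.
\item $\End_F(A)=\Z[\sqrt3]$, so $A$ is of $\GL_2$-type.
\item $A$ is modular.
\item $\End^0_\Q(\Res_{F/\Q}A)\simeq(3,-1)_\Q$.
\end{enumerate}
In particular, $A$ satisfies $(*)$, but neither \textup{(i)} nor \textup{(ii)}.
\end{thm}

\begin{proof}
(a) The Frobenius $\pi$ of the reduction over $\F_2$ satisfies $\pi^2-a\pi+2=0$, with $a\in\CO$. Both conjugates of $a$ have absolute value at most $2\sqrt2$, and $\varpi\nmid a$ because the reduction is ordinary. So $a=\pm1$ or $\pm\sqrt3$.

Suppose that $a=\pm1$. Put $\xi=(1+\sqrt{-7})/2$ and $L=K(\xi)$. Then $\CO[\pi]\simeq\CO[\xi]$ is the ring of integers of $L$. This ring acts on the Serre--Tate canonical lift, which we write over $\C$ as $A_z$. Only one root of $X^2-aX+2$ is a $2$-adic nonunit, so $\pi$ acts on the Lie algebra of the lift as a scalar. Hence the lattice $\ga=\CO z+\CO\subset\C^2$ is stable under the scalar $\xi$, and it is a fractional ideal of $L$. Write $z=r+s\xi$, with $r,s\in K$. Then $s$ is totally positive, and $\N_{L/K}\ga=(s)$.

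The quadratic subfields of $L$ have discriminants $12,-7,-84$ and class numbers $1,1,4$. The Hasse unit index of $L$ is $1$, because $K(\sqrt{-\varepsilon})=K(\sqrt{-2})\ne L$. So the class number formula for imaginary biquadratic fields gives $h_L=\frac12\cdot1\cdot1\cdot4=2$. As $L/K$ ramifies at $7$, the norm maps the class group of $L$ onto the narrow class group of $K$. Both groups have order $2$, so this map is injective, and $\ga$ is principal.

It follows that $z$ is $\Gamma$-equivalent to the diagonal point $(\xi,\xi)$, where $S$ vanishes. Then $S$ vanishes at the reduction of $\uA$. This contradicts $S(\uA,\eta)=-1$ and Lemma~\ref{lem:point}(b).

(b) By (a), the characteristic polynomial of $\pi$ over $\Q$ is $X^4+X^2+4$, which is irreducible. So $\End_F^0(A)$ embeds in the field $\Q(\pi)$. It also acts on $H_1(A(\R)^0,\Q)\simeq\Q^2$, so its degree is at most $2$. It therefore equals $K$.

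(c) Let $\rho$ be the $\varpi$-adic representation of $A$. Its determinant is cyclotomic, and ordinary reduction provides the unramified quotients above $2$. By Lemma~\ref{lem:torsion}, the image of $\bar\rho$ has order $3$ or $6$. Inertia above $2$ acts on $A[\varpi]$ through a group of order at most $2$. So an image of order $3$ would give an unramified cyclic cubic extension of $F$, and there is none. Thus the image is $\GL_2(\F_2)$.

The associated quadratic extension is unramified at odd primes. It must then ramify above $2$, since $F$ has narrow class number one. Theorem~\ref{thm:allen} provides a newform $f$, whose coefficient field is $K$ by (a). By Chebotarev's theorem, $A$ and $f$ have the same Galois representation at every prime of $K$. By local-global compatibility~\cite{tay89}, $f$ has level $(1)$ and all Euler factors agree.

(d) By Lemma~\ref{lem:point}(a) and the uniqueness in Lemma~\ref{lem:model}, there is an isomorphism $\mu:{}^\sigma\!\uA\to\uA^*$ over $F$. In the notation of Lemma~\ref{lem:algebra}, we have $\phi=\tau$. Also $c=\mu\circ{}^\sigma\!\mu$ is an automorphism of $\uA$, so $c=\pm1$.

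To find the sign, reduce modulo $\gp=(\sqrt{433})$. Since $\sigma$ acts trivially on $\CO_F/\gp$, the surfaces $A$ and $\sA$ have the same reduction $\bar A$. The maps $\mu$ and ${}^\sigma\!\mu$ reduce to the same automorphism $\bar\mu$ of $\bar A$, with
$$\bar\mu^2=c,\qquad \bar\mu\sqrt3=-\sqrt3\,\bar\mu.$$
On the two-dimensional space $\mathrm{Lie}(\bar A)$, the operator $\sqrt3$ is invertible. So $\bar\mu$ has trace $0$, and determinant $-c$ by Cayley--Hamilton. Thus $\bar\mu$ acts on $\omega$ by $-c$. On the other hand, $\bar\mu$ is an isomorphism from the reduction of $\uA$ to that of $\uA^*$. By Lemma~\ref{lem:moduli}(b), it fixes the nonzero element $J=2\eta^{11}$ of $\omega^{11}$. Hence $(-c)^{11}=1$, and $c=-1$.

So $\sE\simeq(3,-1)_\Q$. This is a division algebra, because $-1$ is not a square modulo $3$. The last assertion of the theorem now follows from Lemma~\ref{lem:algebra}(c).
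\end{proof}

\begin{rem}
The tables of~\cite{dk16} give an independent check, which is not used above. They list a newform of level $(1)$ over $\Q(\sqrt{433})$ with coefficient field $\Q(\sqrt3)$ and ${}^\sigma\!f=f^\tau$. Its eigenvalues are $\pm\sqrt3$ above $2$, as in Theorem~\ref{thm:433}(a). Above $3$ they are $-1\pm\sqrt3$, in agreement with ordinary reduction there.
\end{rem}

\begin{rem}
It matters that the isogeny in (ii) is defined over $F$, as it is in~\cite{dem19}, where (ii) expresses the descent of the isogeny class. Twisting $A$ by the cyclic quartic subfield of $\Q(\zeta_{433})$, a quadratic extension of $F$, changes $c$ into $-c$. This twist descends to $\Q$, but it has bad reduction at $(\sqrt{433})$. The surface $A$ itself also contradicts the general descent assertion of \cite[Theorem~1.2(iii)]{cd17}.
\end{rem}

\end{document}
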